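\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\otb}{\mathbin{\bar\otimes}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[II$_1$ factors with no residual sequence]
{A short proof that some II$_1$ factors have no residual sequence}
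\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ioana and Spaas answered a question of McDuff by proving that certain Gaussian
crossed products have no residual sequence. We give a short proof of their
theorem, in full generality, which uses neither deformations nor intertwining.
The same argument gives their theorem on free Bogoljubov actions, now for all
non-amenable groups.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $(M,\tau)$ be a tracial von Neumann algebra. A bounded sequence $(x_k)$ in
$M$ is \emph{central} when $\|[x_k,y]\|_2\to0$ for all $y\in M$. Such sequences
gave the first pair of non-isomorphic II$_1$ factors \cite{MvN43} and later the
first uncountable family \cite{Mc69b}. In the latter examples the central
sequences are located by a decreasing chain of subalgebras. McDuff isolated
this feature and asked whether all II$_1$ factors share it.

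\begin{definition}[\cite{Mc69d}]\label{def}
A \emph{residual sequence} in $M$ is a decreasing sequence $(A_n)$ of von
Neumann subalgebras with the following two properties.
\begin{itemize}
\item[(a)] For each fixed $n$ and each central sequence $(x_k)$, we have
$\lim_k\|x_k-E_{A_n}(x_k)\|_2=0$.
\item[(b)] Each sequence of contractions $a_n\in A_n$ is central.
\end{itemize}
\end{definition}

Ioana and Spaas \cite{IS19} gave a negative answer, and our purpose is to give
a simpler proof of their result. Call a representation of a countable group
\emph{tempered} if it is weakly contained in the left regular representation.

\begin{main}[{\cite[Theorem A]{IS19}}]\label{A}
Suppose that a countable non-amenable group $\Gamma$ has orthogonal
representations $\pi_k$ on real Hilbert spaces $H_k$, $k\in\N$, such that
\begin{enumerate}
\item each $\pi_k$ has a tempered tensor power, and
\item each $H_k$ contains an orthonormal sequence $(\xi_k^m)_{m\in\N}$, and
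$\lim_k\sup_m\|\pi_k(g)\xi_k^m-\xi_k^m\|=0$ for all $g\in\Gamma$.
\end{enumerate}
Write $\Gamma\curvearrowright B_k$ for the Gaussian action of $\pi_k$, and let
$\Gamma$ act diagonally on $B=\bar\otimes_kB_k$. Then $M=B\rtimes\Gamma$ has no
residual sequence.
\end{main}

\begin{example}[{\cite[Example 1.5]{IS19}}]\label{ex}
On $\Gamma=\F_2$, the function $g\mapsto e^{-|g|/k}$ is positive definite
\cite{Ha79} and lies in $\ell^p(\Gamma)$ for some $p<\infty$. Infinite multiples
of the associated GNS representations satisfy (1) and (2).
\end{example}

Our second statement concerns free Bogoljubov actions. It is
\cite[Theorem B]{IS19}, except that $\Gamma$ is there required to be non-inner
amenable, whereas we only need non-amenability. Throughout, $\omega$ is a free
ultrafilter on $\N$.

\begin{main}\label{B}
Let $\Gamma$ be countable and non-amenable, and let $(\pi_k)$ satisfy
\emph{(1)}. In place of \emph{(2)}, suppose that each $H_k$ contains an
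orthonormal pair $\xi_k^1,\xi_k^2$, and that
$\lim_k\|\pi_k(g)\xi_k^i-\xi_k^i\|=0$ for $g\in\Gamma$ and $i=1,2$. Form
$M=(\bar\otimes_kB_k)\rtimes\Gamma$ from the free Bogoljubov actions
$\Gamma\curvearrowright B_k$ of the $\pi_k$. Then $M$ has no residual sequence.

Furthermore, $M'\cap M^\omega$ contains a copy $P$ of $L(\F_2)$ for which no von
Neumann subalgebras $A_n\subset M$ satisfy
$P\subset\prod_\omega A_n\subset M'\cap M^\omega$.
\end{main}

\begin{remark}\label{factor}
In \cite{IS19} the algebra $M$ is referred to as a II$_1$ factor. Our proofs
apply whether or not it is one. It is one if $\Gamma$ is icc, and so in
Example \ref{ex} and in the setting of \cite[Theorem B]{IS19}. Indeed, central
elements are then $\Gamma$-invariant elements of $B$. These are scalar, since
$L^2(B)\ominus\C$ is a sum of subrepresentations of representations
$\pi_k\otimes\rho$, and since (1) and non-amenability force $\pi_k$ to be weakly
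mixing. On the other hand, pulling Example \ref{ex} back to
$\F_2\times\mathbb Z/2\mathbb Z$ gives an $M$ with non-trivial center.
\end{remark}

A group is \emph{W$^*$-tracially stable} \cite{HS17} if each of its
homomorphisms into the unitary group of a tracial ultraproduct
$\prod_\omega M_n$ lifts to a sequence of homomorphisms into the groups
$\cU(M_n)$. The proof of Theorem \ref{B} also yields the following. A
stronger, matricial, form of its first assertion was obtained by other methods
in \cite{Io21}.

\begin{mcor}[{\cite[Theorem E]{IS19}}]\label{C}
For some II$_1$ factor $M$, there is a trace preserving embedding
$L(\F_2\times\F_2)\to M^\omega$ whose restriction to $\F_2\times\F_2$ does not
lift to homomorphisms into $\cU(M)$. Hence W$^*$-tracial stability fails for
$\F_l\times\F_m$ whenever $2\le l,m\le\infty$.
\end{mcor}

\subsection*{Comments on the proofs}
The only earlier proof of Theorem \ref{A} known to us is the original one. It
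locates $A_n$ inside $M$, by combining malleable deformations, a spectral gap
lemma of Boutonnet, Popa's intertwining theorem, a limit theorem for relative
amenability, and a result on intertwining into intersections.

We do not locate $A_n$. By (b), the commutant $Q=A_n'\cap M$ almost contains a
prescribed finite subset of $\Gamma$ once $n$ is large. Theorem \ref{gap} then
provides, for every $k$, a unitary of $Q$ whose Fourier coefficients put
substantial weight on group elements that move the vectors $\xi_k^m$. A direct
computation shows that this unitary is far from commuting with one of the
Gaussian unitaries $w(\xi_k^m)$. These Gaussian unitaries form a central sequence
that violates (a).

The main point is that the constants must not depend on the tensor exponent in
(1). The idea of passing to tensor powers comes from Sinclair \cite{Si10} and
Boutonnet \cite{Bo12}, following Popa's spectral gap principle \cite{Po06}, and
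Boutonnet's lemma (see \cite[Lemma 3.3]{IS19}) is the closest precedent for
Theorem \ref{gap}. He takes fusion powers of vectors, whose norms may decay
with the exponent. We take instead the square root of an invariant density, which
doubles the exponent and preserves the norm. This device is classical in the
study of amenability \cite{Co76,Be90,OP07}. The central sequences that we test
are those of \cite{IS19}, and a computation with Fourier coefficients similar to
\eqref{limit} appears in \cite[Lemma 2.2]{Ma26}. Finally, Lemma \ref{fock},
used only for Theorem \ref{B} and Corollary \ref{C}, is a twisted form of the
spectral gap inequality for semicircular systems (compare \cite{Da10}). Its proof
uses a dual system in the sense of Voiculescu \cite{Vo98}.

\subsection*{Structure of the paper}
Section 2 fixes notation and lists the standard facts that we use. Section 3
proves the spectral gap estimate, and Section 4 derives Theorems \ref{A} and
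\ref{B} from it. Corollary \ref{C} is proved in Section 5.

\section{Preliminaries}

\subsection{Tracial von Neumann algebras}
Subalgebras are unital, and $E_A$ is the trace preserving conditional
expectation onto $A$. When a group acts unitarily on a Hilbert space, the closed
convex hull of the orbit of a vector contains its projection onto the invariant
vectors, namely the element of least norm. Applied to the conjugation action of
$\cU(A)$ on $L^2(M)$, this gives
\begin{equation}\label{avg}
\|x-E_{A'\cap M}(x)\|_2\le\sup_{a\in\cU(A)}\|[x,a]\|_2\qquad(x\in M).
\end{equation}
Since $E_A(x)$ commutes with $A'\cap M$, we also have
\begin{equation}\label{far}
\|[x,v]\|_2\le2\|x-E_A(x)\|_2\qquad(x\in M,\ v\in\cU(A'\cap M)).
\end{equation}
If $M=B\rtimes_\sigma\Gamma$ for a trace preserving action $\sigma$, we write
$x=\sum_gx_gu_g$, with $x_g\in B$, for the Fourier expansion of $x\in M$. Then
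$\|x\|_2^2=\sum_g\|x_g\|_2^2$ and
\begin{equation}\label{fourier}
\|[b,x]\|_2^2=\sum_{g\in\Gamma}\|bx_g-x_g\sigma_g(b)\|_2^2\qquad(b\in B).
\end{equation}

\subsection{Tempered representations}\label{temp}
Orthogonal representations are complexified when necessary. We use the
following facts; see \cite[Appendices E--G]{BHV08}. Weak containment is
transitive and is preserved by tensor products. By Fell's absorption principle,
the tensor product of a tempered representation with any unitary representation
is tempered. If $\varphi$ is a pointwise limit of functions
$\langle\pi(\cdot)\xi_m,\xi_m\rangle$ with $\|\xi_m\|=1$, then the GNS
representation of $\varphi$ is weakly contained in $\pi$.

If $\Gamma$ is non-amenable, then by Hulanicki's theorem there are a finite set
$F\subset\Gamma$ and $\kappa>0$ such that
\begin{equation}\label{hul}
\|\eta\|\le\kappa\max_{g\in F}\|\rho(g)\eta-\eta\|
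\end{equation}
for every tempered $\rho$ and every vector $\eta$. (Otherwise a direct sum of
counterexamples would be tempered and have almost invariant vectors.) We fix
such $F$ and $\kappa$, and put $\delta=1/(5\kappa)$.

\subsection{Hilbert bimodules}\label{bim}
Let $M=B\rtimes\Gamma$ and let $\pi$ be a unitary representation of $\Gamma$ on
$H$. Define a unitary $U$ on $H\otimes L^2(M)$ by
$U(\eta\otimes bu_g)=\pi(g)\eta\otimes bu_g$. Then $\Delta(x)=U(1\otimes x)U^*$
is a normal $*$-homomorphism with
\[
\Delta(bu_g)=\pi(g)\otimes bu_g,
\]
so it takes values in $\mathbb B(H)\otb M$. We write $\cK_\pi$ for the
$M$-bimodule $H\otimes L^2(M)$, where $M$ acts on the left through $\Delta$ and
on the right by multiplication on $L^2(M)$ (compare
\cite[proof of Lemma 3.5]{Va13}).

A vector $\zeta$ in an $M$-bimodule is \emph{$Q$-central}, for a subalgebra
$Q\subset M$, if $x\zeta=\zeta x$ for all $x\in Q$. It is \emph{subtracial} if
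$\|x\zeta\|\le\|x\|_2$ and $\|\zeta x\|\le\|x\|_2$ for all $x\in M$.

\subsection{Gaussian and free Bogoljubov actions}\label{actions}
Let $\pi$ be an orthogonal representation of $\Gamma$ on $H$. Its
\emph{Gaussian action} $\sigma$ is defined on the abelian tracial von Neumann
algebra generated by unitaries $w(\xi)$, $\xi\in H$, subject to
\[
w(\xi+\eta)=w(\xi)w(\eta),\qquad\tau(w(\xi))=e^{-\|\xi\|^2},\qquad
\sigma_g(w(\xi))=w(\pi(g)\xi).
\]

Next, let $\mathcal F=\C\Omega\oplus\bigoplus_{n\ge1}H_\C^{\otimes n}$ be the
full Fock space, and for $\xi\in H$ let $L_\xi$ and $R_\xi$ be the left and right
creation operators. The operators $W(\xi)=L_\xi+L_\xi^*$ generate a von Neumann
algebra $\mathcal W(H)$ with trace $\langle\,\cdot\,\Omega,\Omega\rangle$, and
the \emph{free Bogoljubov action} is given by $\sigma_g(W(\xi))=W(\pi(g)\xi)$.
We have $\|W(\xi)\|=2\|\xi\|$ and $\|W(\xi)\|_2=\|\xi\|$. Under the
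identification $L^2(\mathcal W(H))=\mathcal F$, right multiplication by $W(\eta)$
is $R_\eta+R_\eta^*$. Orthonormal vectors give free standard semicircular
elements, and two such elements generate $L(\F_2)$. See \cite{VDN92}.

\section{A uniform spectral gap estimate}

In this section $\Gamma$ is a countable non-amenable group, and
$M=B\rtimes\Gamma$ for an arbitrary trace preserving action. Note that the
constants in the following result do not depend on $\pi$.

\begin{theorem}\label{gap}
Let $Q\subset M$ be a von Neumann subalgebra with $\|u_g-E_Q(u_g)\|_2\le\delta$
for all $g\in F$. Let $\pi$ be a unitary representation of $\Gamma$ with a
tempered tensor power, let $\xi$ be a unit vector, and put
$\varphi(g)=\re\langle\pi(g)\xi,\xi\rangle$. Then some $v\in\cU(Q)$ satisfies
\begin{equation}\label{mass}
\sum_{g\in\Gamma}(1-\varphi(g))\|v_g\|_2^2\ge\tfrac12.
\end{equation}
\end{theorem}

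The proof rests on the following doubling lemma.

\begin{lemma}\label{double}
Let $Q\subset M$ be a von Neumann subalgebra and $\pi$ a unitary representation
of $\Gamma$ on $H$. If $\zeta\in\cK_\pi$ is $Q$-central and subtracial, then
$\cK_{\pi\otimes\bar\pi}$ contains a $Q$-central subtracial vector of the same
norm.
\end{lemma}

\begin{proof}
Give $\cN=\mathbb B(H)\otb M$ its semifinite trace $\Tr=\Tr_H\otimes\tau$, and
let $M$ act on both sides of $L^2(\cN)=\mathrm{HS}(H)\otimes L^2(M)$ through
$\Delta$. The unitary
\[
S\otimes bu_g\longmapsto S\pi(g)^*\otimes bu_g
\]
turns the left action of $cu_h$ into $\operatorname{Ad}\pi(h)\otimes cu_h$, and
the right action into right multiplication on $L^2(M)$. Thus
$L^2(\cN)\cong\cK_{\pi\otimes\bar\pi}$ as $M$-bimodules.

Let $D\in L^1(\cN)_+$ be defined by $\Tr(DT)=\langle T\zeta,\zeta\rangle$ for
$T\in\cN$. The algebra $\cN$ commutes with the right action of $M$ on $\cK_\pi$.
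Hence, for $v\in\cU(Q)$ and $T\in\cN$,
\[
\langle T\Delta(v)\zeta,\Delta(v)\zeta\rangle
=\langle T(\zeta v),\zeta v\rangle=\langle T\zeta,\zeta\rangle .
\]
This says that $\Delta(v)D\Delta(v)^*=D$, so $\zeta'=D^{1/2}\in L^2(\cN)$ is
$Q$-central. For $x\in M$ we have
$\|x\zeta'\|^2=\Tr(D\Delta(x^*x))=\|x\zeta\|^2$. In particular
$\|\zeta'\|=\|\zeta\|$ and $\|x\zeta'\|\le\|x\|_2$. As $\zeta'$ is self-adjoint,
also $\|\zeta'x\|=\|x^*\zeta'\|\le\|x\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Put $\zeta_0=\xi\otimes1\in\cK_\pi$. For $x\in M$,
\[
x\zeta_0=\sum_g\pi(g)\xi\otimes x_gu_g\qquad\text{and}\qquad
\zeta_0x=\sum_g\xi\otimes x_gu_g .
\]
So $\|x\zeta_0\|=\|\zeta_0x\|=\|x\|_2$. It follows that for each $v\in\cU(Q)$
the vector $v\zeta_0v^*$ is subtracial, and that
\[
\re\langle v\zeta_0v^*,\zeta_0\rangle=\re\langle v\zeta_0,\zeta_0v\rangle
=\sum_g\varphi(g)\|v_g\|_2^2 .
\]
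If \eqref{mass} fails for every $v$, this quantity always exceeds $\frac12$. The
element of least norm in the closed convex hull of
$\{v\zeta_0v^*\mid v\in\cU(Q)\}$ is then a $Q$-central subtracial vector of norm
at least $\frac12$.

Applying Lemma \ref{double} $j+1$ times, we get a $Q$-central subtracial vector
$\zeta\in\cK_\rho$ with $\|\zeta\|\ge\frac12$, where
$\rho=(\pi\otimes\bar\pi)^{\otimes2^j}$. Take $j$ so large that $\rho$ is
tempered. The representation $\eta\mapsto u_g\eta u_g^*$ of $\Gamma$ on
$\cK_\rho$ equals $\rho\otimes\operatorname{Ad}u$, so it is tempered too. For
$g\in F$, putting $y=u_g-E_Q(u_g)$, we have
\[
\|u_g\zeta u_g^*-\zeta\|=\|y\zeta-\zeta y\|\le2\|y\|_2\le2\delta .
\]
Now \eqref{hul} gives $\|\zeta\|\le2\kappa\delta=\frac25$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

Let $M=B\rtimes_\sigma\Gamma$ be as in either theorem. For a von Neumann
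subalgebra $A\subset M$, set
\[
d(A)=\max_{g\in F}\|u_g-E_{A'\cap M}(u_g)\|_2 .
\]
Thus Theorem \ref{gap} applies to $Q=A'\cap M$ whenever $d(A)\le\delta$. We make
two simple observations, both of which also appear in \cite{IS19}.

First, by \eqref{avg}, any $A$ contains a unitary $a$ with
$\max_{g\in F}\|[u_g,a]\|_2\ge d(A)/2$. Consequently $d(A_n)\to0$ if $(A_n)$
satisfies Definition \ref{def}(b), and $\lim_{n\to\omega}d(A_n)=0$ if
$\prod_\omega A_n\subset M'\cap M^\omega$.

Second, a bounded sequence $x_k\in B_k$ is central as soon as
$\|\sigma_g(x_k)-x_k\|_2\to0$ for all $g\in\Gamma$. Indeed, it asymptotically
commutes with each $u_g$ and each $B_j$, and these generate a
$\|\cdot\|_2$-dense subalgebra of $M$.

\subsection{Proof of Theorem \ref{A}}
Suppose that $(A_n)$ is a residual sequence, and fix $A=A_n$ with
$d(A)\le\delta$.

\medskip\noindent\textbf{Claim.}
For every $k$ there is an $m$ with
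$\|w(\xi_k^m)-E_A(w(\xi_k^m))\|_2>\frac14$.

\medskip\noindent\emph{Proof of the claim.}
Fix $k$. After passing to a subsequence in $m$, we may assume that
$\varphi(g)=\lim_m\langle\pi_k(g)\xi_k^m,\xi_k^m\rangle$ exists for every
$g\in\Gamma$. The GNS representation of $\varphi$ is weakly contained in
$\pi_k$, so it has a tempered tensor power. Theorem \ref{gap} gives
$v\in\cU(A'\cap M)$ satisfying \eqref{mass}.

For fixed $g$, the vectors $\eta_{g,m}=\pi_k(g)\xi_k^m-\xi_k^m$ tend weakly to
$0$, while $\|\eta_{g,m}\|^2\to2(1-\varphi(g))$. So for all $\eta\in H_k$,
\[
\tau(w(\eta_{g,m})w(\eta))=e^{-\|\eta_{g,m}+\eta\|^2}
\longrightarrow e^{-2(1-\varphi(g))}\tau(w(\eta)).
\]
Therefore the unitaries $w(\eta_{g,m})$ converge to the scalar
$e^{-2(1-\varphi(g))}$ weakly in $L^2(B_k)$, hence weakly in $L^2(B)$. Since $B$
is abelian, \eqref{fourier} and dominated convergence give
\begin{equation}\label{limit}
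\begin{split}
\|[w(\xi_k^m),v]\|_2^2
&=2\sum_g\re\,\tau\big((1-w(\eta_{g,m}))v_gv_g^*\big)\\
&\longrightarrow2\sum_g\big(1-e^{-2(1-\varphi(g))}\big)\|v_g\|_2^2 .
\end{split}
\end{equation}
By concavity, $1-e^{-2t}\ge t/3$ for $0\le t\le2$, so \eqref{mass} shows that the
limit is at least $\frac13$. Thus $\|[w(\xi_k^m),v]\|_2>\frac12$ for some $m$,
and \eqref{far} proves the claim.\hfill$\square$

\medskip
Choose $m(k)$ as in the claim and put $x_k=w(\xi_k^{m(k)})\in B_k$. For
$g\in\Gamma$, hypothesis (2) gives
\[
\|\sigma_g(x_k)-x_k\|_2^2
=2-2\exp\big(-\|\pi_k(g)\xi_k^{m(k)}-\xi_k^{m(k)}\|^2\big)\longrightarrow0 .
\]
So $(x_k)$ is central. But $\|x_k-E_A(x_k)\|_2>\frac14$ for all $k$, contrary to
Definition \ref{def}(a).\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{B}}
The role of \eqref{limit} is now played by the following inequality.

\begin{lemma}\label{fock}
Let $H$ be a real Hilbert space, $\xi_1,\xi_2\in H$ orthonormal vectors and
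$\eta_1,\eta_2\in H$ unit vectors. Let $C$ be a tracial von Neumann algebra.
Then, for all $z\in\mathcal W(H)\otb C$,
\[
(1-\langle\xi_1,\eta_1\rangle)\|z\|_2^2
\le4\|z\|_2\sum_{i=1}^2\|W(\xi_i)z-zW(\eta_i)\|_2 .
\]
\end{lemma}

\begin{proof}
Write $L_i=L_{\xi_i}$, $R_i=R_{\eta_i}$ and $c_i=\langle\xi_i,\eta_i\rangle$.
Let $p$ be the projection onto $\C\Omega$ and $p_i=L_iL_i^*$. The projections
$p,p_1,p_2$ are mutually orthogonal. Evaluating on elementary tensors gives
$L_i^*L_i=1$, $[L_i,R_i]=0$ and $[L_i^*,R_i]=c_ip$. Hence the operators
\[
S_i=L_i^*-L_i,\qquad T_i=(L_i+L_i^*)-(R_i+R_i^*)
\]
satisfy $[S_i,T_i]=2(1-p_i-c_ip)$. As $|c_i|\le1$, we obtain
\[
[S_1,T_1]+[S_2,T_2]=2(1-p_1-p_2-c_2p)+2(1-c_1p)\ge(1-c_1)1 .
\]
Let these operators act on the first leg of $\mathcal F\otimes L^2(C)$, so that
$T_iz=W(\xi_i)z-zW(\eta_i)$. Since $T_i=T_i^*$ and $\|S_i\|\le2$, we have
$|\langle[S_i,T_i]z,z\rangle|\le4\|z\|_2\|T_iz\|_2$, and the lemma follows.
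\end{proof}

Put $W_{k,i}=W(\xi_k^i)\in B_k$. Since
$\|\sigma_g(W_{k,i})-W_{k,i}\|_2=\|\pi_k(g)\xi_k^i-\xi_k^i\|\to0$, the sequences
$(W_{k,1})_k$ and $(W_{k,2})_k$ are central. We claim that, for every $k$ and
every von Neumann subalgebra $A\subset M$,
\begin{equation}\label{free}
d(A)\le\delta\quad\Longrightarrow\quad
\sum_{i=1}^2\|W_{k,i}-E_A(W_{k,i})\|_2\ge\tfrac1{16}.
\end{equation}
To see this, let $v\in\cU(A'\cap M)$ be given by Theorem \ref{gap} for
$\varphi(g)=\langle\pi_k(g)\xi_k^1,\xi_k^1\rangle$. Apply Lemma \ref{fock} to
each $z=v_g$, with $\xi_i=\xi_k^i$, $\eta_i=\pi_k(g)\xi_k^i$ and
$C=\bar\otimes_{j\ne k}B_j$. Summing over $g$, and using the Cauchy--Schwarz
inequality and \eqref{fourier}, we get
\[
\tfrac12\le4\sum_{i=1}^2\sum_g\|v_g\|_2\,\|W_{k,i}v_g-v_g\sigma_g(W_{k,i})\|_2
\le4\sum_{i=1}^2\|[W_{k,i},v]\|_2 .
\]
Together with \eqref{far}, this proves \eqref{free}.

If $(A_n)$ were a residual sequence, then \eqref{free}, for a fixed $A=A_n$ with
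$d(A)\le\delta$, would contradict Definition \ref{def}(a). This proves the first
assertion.

For the second, let $P\subset M'\cap M^\omega$ be generated by $(W_{k,1})_k$ and
$(W_{k,2})_k$. These are free semicircular elements, so $P\cong L(\F_2)$. If
$P\subset\prod_\omega A_n$, then
$\lim_{n\to\omega}\|W_{n,i}-E_{A_n}(W_{n,i})\|_2=0$ for $i=1,2$. Taking $k=n$ and
$A=A_n$ in \eqref{free}, we conclude that
\begin{equation}\label{P}
P\subset{\textstyle\prod_\omega}A_n\quad\Longrightarrow\quad
\lim_{n\to\omega}d(A_n)\ge\delta .
\end{equation}
By our first observation, this rules out
$\prod_\omega A_n\subset M'\cap M^\omega$.\hfill$\blacksquare$

\section{Stability}

\subsection{Proof of Corollary \ref{C}}
Take $\Gamma=\F_2$ and $(\pi_k)$ as in Example \ref{ex}, and let $M$ and $P$ be
as in the proof of Theorem \ref{B}. By Remark \ref{factor}, $M$ is a II$_1$
factor. Let $(t_a)_{a\in\F_2}$ be the canonical unitaries of $P\cong L(\F_2)$.
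Since $P\subset M'\cap B^\omega$, the formula $\psi(a,g)=t_au_g$ defines a
homomorphism $\F_2\times\F_2\to\cU(M^\omega)$ whose trace vanishes off the
identity. So $\psi$ extends to a trace preserving embedding of
$L(\F_2\times\F_2)$.

Suppose that $\psi$ lifts to homomorphisms $\psi_n:\F_2\times\F_2\to\cU(M)$, and
put $A_n=\psi_n(\F_2\times\{e\})''$. Then $P\subset\prod_\omega A_n$. Also
$\psi_n(e,g)\in A_n'\cap M$ and $\lim_{n\to\omega}\|u_g-\psi_n(e,g)\|_2=0$ for
all $g$, so $\lim_{n\to\omega}d(A_n)=0$. This contradicts \eqref{P}.

Finally, composing $\psi$ with a retraction of $\F_l\times\F_m$ onto
$\F_2\times\F_2$ gives a homomorphism that does not lift
either.\hfill$\blacksquare$

\begin{thebibliography}{VDN92}

\bibitem[Be90]{Be90} M. B. Bekka: \emph{Amenable unitary representations of
locally compact groups}, Invent. Math. \textbf{100} (1990), 383--401.

\bibitem[BHV08]{BHV08} B. Bekka, P. de la Harpe and A. Valette: \emph{Kazhdan's
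property (T)}, New Mathematical Monographs 11, Cambridge University Press, 2008.

\bibitem[Bo12]{Bo12} R. Boutonnet: \emph{On solid ergodicity for Gaussian
actions}, J. Funct. Anal. \textbf{263} (2012), 1040--1063.

\bibitem[Co76]{Co76} A. Connes: \emph{Classification of injective factors},
Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem[Da10]{Da10} Y. Dabrowski: \emph{A note about proving non-$\Gamma$ under
a finite non-microstates free Fisher information assumption}, J. Funct. Anal.
\textbf{258} (2010), 3662--3674.

\bibitem[Ha79]{Ha79} U. Haagerup: \emph{An example of a non-nuclear
C$^*$-algebra, which has the metric approximation property}, Invent. Math.
\textbf{50} (1978/79), 279--293.

\bibitem[HS17]{HS17} D. Hadwin and T. Shulman: \emph{Stability of group
relations under small Hilbert--Schmidt perturbations}, J. Funct. Anal.
\textbf{275} (2018), 761--792.

\bibitem[Io21]{Io21} A. Ioana: \emph{Almost commuting matrices and stability for
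product groups}, arXiv:2108.09589.

\bibitem[IS19]{IS19} A. Ioana and P. Spaas: \emph{II$_1$ factors with exotic
central sequence algebras}, arXiv:1904.06816.

\bibitem[Ma26]{Ma26} M. Ma: \emph{A nonhyperfinite factor with the ultrapower
bicommutant property}, arXiv:2612.16856.

\bibitem[Mc69a]{Mc69b} D. McDuff: \emph{Uncountably many II$_1$ factors}, Ann. of
Math. (2) \textbf{90} (1969), 372--377.

\bibitem[Mc69b]{Mc69d} D. McDuff: \emph{On residual sequences in a II$_1$
factor}, J. London Math. Soc. (2) (1971), 273--280.

\bibitem[MvN43]{MvN43} F. Murray and J. von Neumann: \emph{On rings of operators
IV}, Ann. of Math. \textbf{44} (1943), 716--808.

\bibitem[OP07]{OP07} N. Ozawa and S. Popa: \emph{On a class of II$_1$ factors
with at most one Cartan subalgebra}, Ann. of Math. (2) \textbf{172} (2010),
713--749.

\bibitem[Po06]{Po06} S. Popa: \emph{On the superrigidity of malleable actions
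with spectral gap}, J. Amer. Math. Soc. \textbf{21} (2008), 981--1000.

\bibitem[Si10]{Si10} T. Sinclair: \emph{Strong solidity of group factors from
lattices in SO$(n,1)$ and SU$(n,1)$}, J. Funct. Anal. \textbf{260} (2011),
3209--3221.

\bibitem[Va13]{Va13} S. Vaes: \emph{One-cohomology and the uniqueness of the
group measure space decomposition of a II$_1$ factor}, Math. Ann. \textbf{355}
(2013), 661--696.

\bibitem[Vo98]{Vo98} D. Voiculescu: \emph{The analogues of entropy and of
Fisher's information measure in free probability theory V}, Invent. Math.
\textbf{132} (1998), 189--227.

\bibitem[VDN92]{VDN92} D. Voiculescu, K. Dykema and A. Nica: \emph{Free random
variables}, CRM Monograph Series 1, American Mathematical Society, 1992.

\end{thebibliography}
\end{document}
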